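# An Asymmetric Dirac Operator for Carnot Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every closed Carnot manifold we construct a first-order differential operator whose spectral triple recovers both the Carnot–Carathéodory distance and the Hausdorff dimension. The horizontal derivatives in it are rescaled by operators from the commutant of the function algebra. The triple can be made to represent the K-homology class of any Dirac-type operator. The underlying bundle has infinite rank, and we prove that this cannot be avoided.

*Key words:* spectral triple; sub-Riemannian geometry; K-homology

*2020 Mathematics Subject Classification:* 58B34; 53C17; 19K33

## 1 Introduction

In the work of Connes [5, 6] a closed Riemannian spin manifold is described by its Dirac operator $D$. The growth of the eigenvalues gives the dimension, the phase of $D$ gives the fundamental class in K-homology, and the distance is
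$$d_D(x,y)=\sup\{|f(x)-f(y)| : f\in C^\infty(M,\mathbb R),\ \|[D,f]\|\le1\}.$$
Hasselmann [14] asked whether a Carnot manifold has such an operator, with the Carnot–Carathéodory distance $d$ and the Hausdorff dimension $Q$ in place of their Riemannian counterparts. He showed that horizontal Dirac operators recover $d$ but never have compact resolvent. He also built triples of dimension $Q$ from sub-Laplacians. These are nonlocal, and he did not obtain $d$ from them exactly.

Hypoelliptic operators of higher or mixed order do define K-homology classes [1, 7, 9, 11], but their commutators with functions are unbounded until one passes to nonlocal powers. Metric and dimension can also be encoded in sums of operators on pairs of points [3] or on curves [4], which are not differential operators on $M$. For a different recent use of the sub-Laplacian in metric questions see [16].

In this paper we solve the problem within the class of first-order differential operators. Write $\mathcal N(D,R)$ for the rank of the spectral projection of $|D|$ on $[0,R]$. Given any Dirac-type operator $P$ on $M$, we construct a horizontal first-order operator $D$ on a Hilbert bundle such that
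$$d_D=d,\qquad cR^Q\le\mathcal N(D,R)\le R^Qe^{C\sqrt{\log R}},\qquad [D]=[P]\in K_*(M).$$
In particular the spectral dimension is $Q$, and the fundamental class of a spin$^c$ structure is represented. To the best of our knowledge, no first-order differential operator with the first two properties was known in the non-Riemannian case.

We also prove that in this case finite rank forces $\mathcal N(D,R)\ge cR^{Q+1}$, whatever the symbol, and that the bound $O(R^Q)$ is unattainable in infinite rank too.

The main idea is taken from Dąbrowski and Sitarz [8]. They obtained curved noncommutative tori by multiplying one term of a Dirac operator by a positive element of the commutant, which changes the geometry and keeps the commutators bounded. We use such rescalings twice. The first removes the infinite-dimensional kernel. The second gives each layer of the bracket filtration its own scale. We also use the linearisation trick of Higman and of Haagerup–Thorbjørnsen [13], a variant of the Rice–Mele chain [20], and Grossmann's formula for the parity operator [12].

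The paper is arranged as follows. Section 2 defines the basic operator, and Section 3 computes its dimension. In Section 4, the main part, we prescribe the K-homology class. Section 5 gives the lower bounds and Section 6 some comments. Background facts are collected in Appendix A.

## 2 Dirac operator

Let $M$ be a closed connected manifold with a smooth positive density, and let $\mathcal H\subset TM$ be a subbundle with a Euclidean metric. Let $\mathcal H^w$ be spanned by the brackets of at most $w$ horizontal fields. We call $M$ a *Carnot manifold* if all $\mathcal H^w$ are subbundles and $\mathcal H^s=TM$ for some $s$. Then
$$Q=\sum_w w\,(\operatorname{rk}\mathcal H^w-\operatorname{rk}\mathcal H^{w-1}).$$
Fix real horizontal fields $X_1,\dots,X_r$ with $|\nabla_{\mathcal H}f|^2=\sum_j|X_jf|^2$, and put $\Delta=\sum_jX_j^*X_j$.

On a compact quotient of the three-dimensional Heisenberg group the obvious candidate is $-i\sigma^1X_1-i\sigma^2X_2$, where $\sigma^j$ are the Pauli matrices. Its kernel contains all CR functions. The full gradient $u\mapsto(u,X_1u,X_2u)$ has no kernel, but its cokernel is infinite-dimensional. We shall therefore differentiate its target again, and continue indefinitely.

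Let $\mathcal F=\bigoplus_{n\ge0}(\mathbb C^{r+1})^{\otimes n}$, with creation operators $\ell_jv=e_j\otimes v$ for $0\le j\le r$. We call $n$ the *level*. For $0<\varepsilon\le1$ define on $L^2(M,\mathcal F)$
$$\partial=\ell_0+\varepsilon\sum_{j=1}^r\ell_jX_j,\qquad L=\partial^*\partial=1+\varepsilon^2\Delta .$$
By (A2) there is $C_0\ge1$, independent of $\varepsilon$, with
$$\|\partial\partial u\|\le C_0\|Lu\|,\qquad\|\partial^*u\|\le C_0\|L^{1/2}u\|.\tag{2.1}$$

**Definition 2.1.** Put $\delta=1/(4C_0^2)$. Let $k$, $m$, $\Gamma$ act on level $n$ as $\delta^n$, $m_n=e^{n^2}$ and $(-1)^n$, respectively. We set
$$T_\varepsilon=\partial k+k\partial^*+\Gamma m.$$

The rescaling $k$ is a positive element of the commutant of $C^\infty(M)$. In components,
$$(T_\varepsilon u)_{n+1}=\delta^n\partial u_n+\delta^{n+1}\partial^*u_{n+2}+(-1)^{n+1}m_{n+1}u_{n+1}.\tag{2.2}$$

**Lemma 2.2.** *The operator $T_\varepsilon$ is essentially self-adjoint on smooth sections with finitely many nonzero levels. Its closure satisfies*
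$$\operatorname{Re}\langle T_\varepsilon u,\Gamma u\rangle=\|m^{1/2}u\|^2,\tag{2.3}$$
*so that $\|T_\varepsilon^{-1}\|\le1$. Smooth functions preserve its domain, and*
$$[T_\varepsilon,f]=\varepsilon\sum_{j=1}^rX_j(f)\,(\ell_jk-k\ell_j^*).$$
*For real $f$ this has norm $\varepsilon\kappa\|\nabla_{\mathcal H}f\|_\infty$, where $\kappa=\|\ell_1k-k\ell_1^*\|$.*

*Proof.* Let $J=\partial k+k\partial^*$, let $u\in\operatorname{Dom}T_\varepsilon^*$, and let $\Phi_t$ be Friedrichs mollifiers on $M$. They commute with $\Gamma m$. Also $[J,\Phi_t]\to0$ strongly, because $J$ is a finite sum of scalar first-order operators tensored with bounded operators. Hence $\Phi_tu\to u$ in the graph norm.

Since $\Phi_tu$ is smooth, $J\Phi_tu$ is in $L^2$, and therefore so is $m\Phi_tu$. The truncations of $\Phi_tu$ to finitely many levels thus converge in the graph norm, which proves essential self-adjointness.

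Identity (2.3) holds because $J$ anticommutes with $\Gamma$. The commutator is computed directly. Its norm is found by rotating the vector $(X_j(f))_j$ at each point to the first axis, since $O(r)$ acts on $\mathcal F$ and commutes with $k$. ∎

## 3 The dimension

### 3.1 High frequencies

For $\lambda\ge1$ put $\Omega=(L+\lambda^2)^{-1/2}$ and $|u|_\lambda=\|L^{1/2}\Omega u\|$. This norm is at most $\|u\|$, and it measures the part of $u$ above frequency $\lambda$. We need an inequality of Nečas type with a parameter.

**Lemma 3.1.** *We have $|u|_\lambda\le C_0\|\Omega\partial u\|$ and $\|\Omega\partial^*u\|\le2C_0|u|_\lambda$.*

*Proof.* Put $v=\Omega^2u$. Then
$$|u|_\lambda^2=\langle\partial v,\partial u\rangle\le\|\Omega^{-1}\partial v\|\,\|\Omega\partial u\|.$$
By (2.1),
$$\|\Omega^{-1}\partial v\|^2=\|\partial\partial v\|^2+\lambda^2\|\partial v\|^2\le C_0^2\langle L(L+\lambda^2)v,v\rangle=C_0^2|u|^2_\lambda .$$
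This gives the first inequality.

For the second, write $u=Lv+\lambda^2v$. Since $\|\Omega\partial^*\|\le1$, the first summand contributes at most $\|Lv\|\le|u|_\lambda$. By (2.1) the second contributes at most $C_0\lambda\|L^{1/2}v\|\le C_0|u|_\lambda$. ∎

### 3.2 Counting the eigenvalues

**Proposition 3.2.** *Uniformly in $0<\varepsilon\le1$ and $R\ge1$,*
$$\mathcal N(T_\varepsilon,R)\le(R/\varepsilon)^Qe^{C\sqrt{\log2R}}.$$
*Moreover, $\mathcal N(T_1,R)\ge cR^Q$ for large $R$.*

*Proof.* Apply $\Omega$ to (2.2). Lemma 3.1 and the choice of $\delta$ give
$$|u_n|_\lambda\le\tfrac12|u_{n+2}|_\lambda+C_0\delta^{-n}\lambda^{-1}\big(\|(T_\varepsilon u)_{n+1}\|+m_{n+1}\|u_{n+1}\|\big).\tag{3.1}$$
By continuity this holds on the whole domain.

Let $u$ be a unit vector in the spectral subspace $|T_\varepsilon|\le R$. Let $n_0$ be the least integer with $m_{n_0}\ge100R$. By (2.3),
$$\sum_{n\ge n_0}\|u_n\|^2\le\tfrac1{100}.$$
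Take $\lambda=40C_0\delta^{-n_0}m_{n_0}$ and put $a^2=\sum_{n<n_0}|u_n|_\lambda^2$. Taking the $\ell^2$ norm of (3.1) over $n<n_0$ gives
$$a\le\tfrac12\big(a+\tfrac1{10}\big)+\tfrac1{20},$$
so $a\le\frac15$.

Let $\Pi$ be the projection onto the levels below $n_0$ and the spectral subspace $L\le\lambda^2$. Then
$$\|u-\Pi u\|^2\le2a^2+\tfrac1{100}<1.$$
Thus $\Pi$ is injective on the subspace $|T_\varepsilon|\le R$. By (A3),
$$\mathcal N(T_\varepsilon,R)\le C(r+1)^{n_0}(\lambda/\varepsilon)^Q.$$
Since $n_0\le1+\sqrt{\log100R}$ and $m_{n_0}\le100Re^{2n_0}$, the upper bound follows.

For $u$ at level zero we have $\|T_1u\|^2=2\|u\|^2+\langle\Delta u,u\rangle$. The lower bound follows from (A3) and the min-max principle. ∎

Together with Lemma 2.2 and (A1), this gives our first main result.

**Theorem 3.3.** *The operator $D=\kappa^{-1}T_1$ defines a spectral triple $(C^\infty(M),L^2(M,\mathcal F),D)$ satisfying the first-order condition $[[D,f],g]=0$. Its distance is the Carnot–Carathéodory distance, and its spectral dimension is $Q$.*

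## 4 The K-homology class

Let $P$ be a symmetric Dirac-type operator, for some Riemannian metric, on a Hermitian bundle $E$. It may be ungraded, or odd with respect to a grading $\gamma$. We treat both cases together and use the term *cycle* as in Appendix A. We regard $E$ as the range of a smooth projection $p$ in $M\times\mathbb C^N$.

### 4.1 The rescaled operator

Write $P=\sum_wP^{(w)}$, where $P^{(w)}$ is symmetric, odd in the graded case, and differentiates only along $\mathcal H^w\ominus\mathcal H^{w-1}$. We rescale these terms separately:
$$P_\varepsilon=\sum_w\varepsilon^wP^{(w)}.$$
For each $w$ fix finitely many generators $Y$ of the module of sections of $\mathcal H^w$. Let $\|u\|_l$ be the sum of the $L^2$ norms obtained by applying to $u$ at most $l$ of the operators $\varepsilon^w pY$.

**Lemma 4.1.** *Uniformly in $0<\varepsilon\le1$, we have $\|u\|_{l+1}\le C_l\|(P_\varepsilon\pm i)u\|_l$.*

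*Proof.* Take a local orthonormal frame $Y_a$ adapted to the splitting, with weights $w_a$, and put $Z_a=\varepsilon^{w_a}Y_a$. Since $[\mathcal H^w,\mathcal H^{w'}]\subset\mathcal H^{w+w'}$, each $[Z_a,Z_b]$ is a combination of the $Z_c$. Its coefficients and all their derivatives are bounded uniformly in $\varepsilon$.

The Clifford relations then show that $P_\varepsilon^2-\sum_aZ_a^*Z_a$ has order one in the $Z_a$, with uniformly bounded coefficients. This proves the case $l=0$. The commutator of $P_\varepsilon$ with a product of $l$ of the $Z_a$ has order at most $l$ in the same sense, so the general case follows by induction. ∎

We now make the scale itself an operator in the commutant. For $0<\alpha\le1$ put $\varepsilon_\nu=e^{-\alpha\sqrt\nu}$, $\nu\ge0$. From here on $\varepsilon$ denotes the corresponding diagonal operator on $\ell^2=\ell^2(\mathbb N)$, and $S$ is the unilateral shift. Set
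$$\mathbf P=\bigoplus_\nu P_{\varepsilon_\nu},\qquad F=\mathbf P(1+\mathbf P^2)^{-1/2},\qquad T=\bigoplus_\nu T_{\varepsilon_\nu},\qquad L=1+\varepsilon^2\Delta .$$

The blocks of $[F,f]$ are compact and have norm $O(\varepsilon_\nu)$, so $[F,f]$ is compact. For the same reason $[T,f]T^{-1}$ is compact. The operator $(1-F^2)(1-SS^*)$ is compact, as it consists of the single block $(1+P^2)^{-1}$. Finally, Lemma 4.1 and (A5) give $\|[F,S]\|\le C\alpha$.

On $\ell^2\otimes L^2(M,E)\otimes\mathbb C^2$, graded by $\gamma\otimes\sigma^3$ in the graded case, define
$$h=\begin{pmatrix}F-F^3&a\\a^*&F^3-F\end{pmatrix},\qquad a=F^2+S(1-F^2),\qquad h_\infty=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

**Lemma 4.2.** *If $\alpha$ is small enough, $h$ is a cycle of class $[P]$.*

*Proof.* Run through the following three paths in turn, each with $t$ decreasing from $1$ to $0$:
$$\begin{pmatrix}F-tF^3&a\\a^*&tF^3-F\end{pmatrix},\qquad\begin{pmatrix}F&ta+(1-t)S\\ta^*+(1-t)S^*&-F\end{pmatrix},$$
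$$\begin{pmatrix}F(1-SS^*)+tFSS^*&S\\S^*&-tF\end{pmatrix}.$$
These operators are self-adjoint, odd in the graded case, and commute with functions modulo compact operators. The last one at $t=0$ is the direct sum of $P(1+P^2)^{-1/2}$ and a symmetry commuting with functions. It remains to show that all of them are Fredholm.

Suppose first that $F$ is a self-adjoint contraction and $S$ an isometry in a C\*-algebra, with $[F,S]=0$ and $(1-F^2)(1-SS^*)=0$. In an irreducible representation $F$ is a scalar $x$.

- If $|x|<1$, then $S$ is a unimodular scalar. The third matrix is clearly invertible. In the first two the diagonal vanishes only for $x=0$, and the upper right entry is then $S$.
- If $x=\pm1$, then $a=1$. The squares of all three matrices are at least $1$.

So all the matrices are invertible.

Invertibility persists, uniformly in $t$, when $\|[F,S]\|$ is sufficiently small. Otherwise a sequence of counterexamples would give an exact counterexample in the quotient of a product of C\*-algebras by their direct sum. Applying this in the Calkin algebra completes the proof. ∎

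We fix such an $\alpha$.

### 4.2 Approximation by resolvents

A *coefficient* is multiplication by a smooth function from $M$ to the bounded operators on $\ell^2\otimes\mathcal F$ which has finite bandwidth in $\nu$. Coefficients commute with functions.

Let $\mathcal C$ be the C\*-algebra generated by the coefficients and $T^{-1}$, and let $\mathcal I$ be the closed ideal generated by $T^{-1}$. Operators on $\mathbb C^N$-valued functions are included through an isometry $\mathbb C^N\to\mathcal F$, whose choice is immaterial. Operators on sections of $E$ are extended by zero.

**Lemma 4.3.** *We have $(\mathbf P+i)^{-1}\in\mathcal I$, and consequently $h-h_\infty\in\mathcal I$.*

*Proof.* **Step 1.** Let $\Pi_2$ be the projection on level two, and let $\mu>0$. By (2.3) the operator $T+\mu\Pi_2$ is invertible. Its inverse $T^{-1}(1+\mu\Pi_2T^{-1})^{-1}$ lies in $\mathcal I$.

Solve $(T+\mu\Pi_2)u=v$ with $v$ at level zero. Then (2.3) gives $\|u_2\|\le\mu^{-1/2}\|v\|$. The first two equations are
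$$u_0+\partial^*u_1=v,\qquad\partial u_0+\delta\partial^*u_2=m_1u_1 .$$
They imply
$$u_0=m_1(m_1+L)^{-1}v-\delta(m_1+L)^{-1}\partial^*\partial^*u_2,$$
$$L^{-1}\partial u_0=m_1L^{-1}u_1-\delta L^{-1}\partial^*u_2 .$$
By (2.1) the terms containing $u_2$ are $O(\mu^{-1/2})\|v\|$.

Let $\mu\to\infty$. The first identity gives $(m_1+L)^{-1}\in\mathcal I$, so $\mathcal I$ contains every $C_0$ function of $L$. The second gives $L^{-1}\partial(m_1+L)^{-1}\in\mathcal I$.

Fix a continuous compactly supported $\rho$ with $0\le\rho\le1$ and $\rho=1$ on $[0,1]$, and put $\rho_t=\rho(tL)$. We conclude that
$$\rho_t\,\varepsilon X_j\,\rho_t\in\mathcal I.$$

**Step 2.** Call an operator *scaled* if it lies in the algebra generated by $\varepsilon$, the $\varepsilon X_j$, and smooth matrix functions on $M$. The operator $L$ is scaled. So is $\varepsilon^wY$ for every section $Y$ of $\mathcal H^w$, and hence so is $\mathbf P$.

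If $\Theta$ is scaled, (A2) shows that $\Theta L^{-b}$ is bounded for large integers $b$. We claim that it belongs to $\mathcal I$. Indeed, for large $b$ both $L\Theta L^{-b}$ and $L\,\varepsilon X_j\Theta L^{-b}$ are bounded. Therefore
$$\varepsilon X_j\,\Theta L^{-b}=\lim_{t\to0}\,(\rho_t\,\varepsilon X_j\,\rho_t)\,\Theta L^{-b}$$
in norm. The claim follows by induction on the length of a word.

**Step 3.** Fix $b$ with $\mathbf PL^{-b}\in\mathcal I$. For $\eta>0$ put $Z=1+\eta L^{2b}$ and
$$G_\eta=Z^{-1/2}\big(Z^{-1/2}\mathbf PZ^{-1/2}+i\big)^{-1}Z^{-1/2}\in\mathcal I .$$
This is an inverse of $\mathbf P+iZ$ in the sense of forms, and $\|L^bG_\eta\|\le\eta^{-1/2}$.

Let $v,g$ be sections of $E$, and suppose that $\psi=(\mathbf P-i)^{-1}g$ lies in the domain of $L^b$. Pairing the equation $(\mathbf P+iZ)G_\eta v=v$ with $\psi$ gives
$$\big|\langle(\mathbf P+i)^{-1}v-G_\eta v,g\rangle\big|\le\eta\|L^bG_\eta v\|\,\|L^b\psi\|\le\eta^{1/2}\|v\|\,\|L^b\psi\|.$$
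Take $g=p\rho_tg'$. Lemma 4.1 and (A2) give $\|L^b\psi\|\le C_t\|g'\|$. Hence
$$\rho_t\,pG_\eta p\longrightarrow\rho_t(\mathbf P+i)^{-1}$$
in norm as $\eta\to0$, and the limit lies in $\mathcal I$.

By Lemma 4.1, $L^{1/2}(\mathbf P+i)^{-1}$ is bounded. Letting $t\to0$ proves the first assertion. The second follows because $1-F^2$ and $F-F^3$ are $C_0$ functions of $\mathbf P$, and $a-1=(S-1)(1-F^2)$. ∎

### 4.3 Linearisation

We next absorb $h$ into a term of order zero. Matrices of coefficients are again called coefficients.

**Proposition 4.4.** *There are an integer $q$ and a self-adjoint coefficient $W$ such that*
$$B=B_0+W,\qquad B_0=\sigma^1\otimes T\otimes1_q,$$
*is a cycle of class $[P]$.*

*Proof.* Write $h-h_\infty=c+c^*$ with $c\in\mathcal I$. In the ungraded case take $c=\frac12(h-h_\infty)$. In the graded case take $c=p_+(h-h_\infty)p_-$, where $p_\pm$ are the grading projections.

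Approximate $c$ in norm by a finite sum of words
$$C_0'T^{-1}C_1'T^{-1}\cdots T^{-1}C_l',\qquad l\ge1,$$
with coefficients $C_j'$. The inner part of such a word is the upper right entry of the inverse of the $l\times l$ matrix with $T$ on the diagonal and $-C_1',\dots,-C_{l-1}'$ just above it.

Taking direct sums, we can write the approximant as $c'=V_1G^{-1}V_2$. Here $G=T\otimes1_q+U$, the operators $V_1,V_2,U$ are coefficients, and $U$ is strictly upper triangular. In the graded case we may assume $V_1=p_+V_1$ and $V_2=V_2p_-$.

Put
$$\mathbf G=\begin{pmatrix}0&G^*\\G&0\end{pmatrix},\qquad V=(V_1,\,-V_2^*).$$
In the graded case give the space of $\mathbf G$ the grading $-\sigma^3$, so that $\mathbf G$ and $V$ are odd. Then
$$h'=h_\infty-V\mathbf G^{-1}V^*=h_\infty+c'+c'^*.$$
If the approximation is close enough, $h'$ is a cycle of class $[h]=[P]$.

We have $[\mathbf G]=0$. To see this, scale $U$ to zero, which preserves invertibility and leads to $B_0$. The sign of $B_0$ can then be rotated to the anticommuting symmetry $\sigma^2$, which commutes with functions. Clearly also $[h_\infty]=0$.

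Set $B=\mathbf G-V^*h_\infty V$, which has the required form. For $0\le t\le1$ consider
$$\begin{pmatrix}h_\infty-(1-t^2)V\mathbf G^{-1}V^*&tV\\tV^*&\mathbf G\end{pmatrix},\qquad\begin{pmatrix}h_\infty&tV\\tV^*&\mathbf G-(1-t^2)V^*h_\infty V\end{pmatrix}.$$
The two paths agree at $t=1$. In the first, the Schur complement of the invertible entry $\mathbf G$ is always $h'$, so this path is Fredholm. In the second, the Schur complement of $h_\infty$ is always $B$. Hence $B$ and the second path are Fredholm too.

Since $[T,f]T^{-1}$ is compact, both are paths of cycles. Their values at $t=0$ give
$$[h']+[\mathbf G]=[h_\infty]+[B],$$
that is, $[B]=[P]$. ∎

Let $\Lambda=\varepsilon^{-1}$ and $\mathcal K=\ell^2\otimes\mathcal F\otimes\mathbb C^{2q}$. Our second main result is the following.

**Theorem 4.5.** *Let $P$ be any Dirac-type operator on a closed Carnot manifold $M$. Then*
$$D=\kappa^{-1}\Lambda^{1/2}B\Lambda^{1/2}$$
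*is self-adjoint on $\operatorname{Dom}(\Lambda B_0)\subset L^2(M,\mathcal K)$ and defines a spectral triple over $C^\infty(M)$, which is even if $P$ is graded. Moreover:*

1. *$D=\sum_jA_jX_j+\Phi(x)$, with constant bounded operators $A_j$ and an unbounded potential $\Phi$. In particular the first-order condition holds.*
2. *$\|[D,f]\|=\|\nabla_{\mathcal H}f\|_\infty$ for real $f$, so $d_D=d$.*
3. *$cR^Q\le\mathcal N(D,R)\le R^Qe^{C\sqrt{\log R}}$ for large $R$.*
4. *$[D]=[P]$ in $K_*(M)$.*

*Proof.* The factor $\Lambda$ cancels the $\varepsilon$ in front of the derivatives, and $W$ commutes with functions. Thus (1) and (2) follow from Lemma 2.2 and (A1).

*Self-adjointness and (3).* Put $D_0=\Lambda B_0$. Since $|T_\varepsilon|\ge1$, only the $O(\log^2R)$ indices $\nu$ with $\varepsilon_\nu R\ge1$ contribute to $\mathcal N(D_0,R)$. Proposition 3.2 therefore gives the bounds (3) for $D_0$.

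On $\operatorname{Dom}D_0$ we have
$$\kappa D=(B_0+W')\Lambda,\qquad W'=\Lambda^{1/2}W\Lambda^{-1/2}.$$
Because $\varepsilon_{\nu+1}/\varepsilon_\nu\to1$, the blocks of the band operator $W'-W$ tend to zero. Hence $(W'-W)B_0^{-1}$ is compact, and $B_0+W'$ is Fredholm of index zero, like the self-adjoint operator $B$.

As $\Lambda$ maps $\operatorname{Dom}D_0$ isomorphically onto $\operatorname{Dom}B_0$, the operator $D$ is Fredholm of index zero on $\operatorname{Dom}D_0$. So are $D\pm i$, since this domain embeds compactly. They are injective by symmetry, hence onto, and $D$ is self-adjoint. The graph norms of $D$ and $D_0$ are then equivalent, and (3) follows by the min-max principle.

*The class.* In the graded case, first add a finite-dimensional space to cancel the graded index of $B$. On this space functions act by evaluation at a point, and $\Lambda=1$. In both cases we can now choose a self-adjoint finite-rank $K$, odd in the graded case, such that
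$$B'=(B\oplus0)+K$$
is invertible. After a small perturbation, $K$ involves only finitely many $\nu$.

For $0\le\theta\le\frac12$, let $B_\theta'$ be the inverse of the bounded injective self-adjoint operator $\Lambda^{-\theta}B'^{-1}\Lambda^{-\theta}$. The operators $B'_\theta$ are uniformly invertible, and $\operatorname{sign}B'_\theta$ is strongly continuous in $\theta$. The commutators $[B'_\theta,f]=\Lambda^\theta[B',f]\Lambda^\theta$ are uniformly bounded. We have
$$[\operatorname{sign}B'_\theta,f]=\frac1\pi\int_{\mathbb R}[(B'_\theta+i\mu)^{-1},f]\,d\mu .$$
The integrand is $O((1+\mu^2)^{-1})$ and equals
$$\big(1+i\mu B_\theta'^{-1}\big)^{-1}\Lambda^{-\theta}\,[B'^{-1},f]\,\Lambda^{-\theta}\big(1+i\mu B_\theta'^{-1}\big)^{-1}.$$
The middle factor is a fixed compact operator, and the other factors are bounded and $*$-strongly continuous in $\theta$. Thus $[\operatorname{sign}B'_\theta,f]$ is compact and norm continuous, and we have a Kasparov homotopy.

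The operator $B'_{1/2}$ extends the self-adjoint operator $(\kappa D\oplus0)+\Lambda^{1/2}K\Lambda^{1/2}$, so the two are equal. Cancelling the finite-dimensional summand gives $[D]=[B]=[P]$. ∎

## 5 Lower bounds

Throughout this section $\mathcal H\ne TM$. The obstruction in finite rank comes from parity, and it does not need the Clifford relations.

**Lemma 5.1.** *Let $A_1,\dots,A_{2n}$ be Hermitian $N\times N$ matrices such that $A(\zeta)=\sum_j\zeta_jA_j$ is invertible for all real $\zeta\ne0$. Then*
$$\widehat D=\sum_{j=1}^n\big(-iA_j\partial_j+A_{n+j}y^j\big)$$
*annihilates a nonzero Schwartz function $\mathbb R^n\to\mathbb C^N$.*

*Proof.* The operator is globally elliptic, so it has discrete spectrum and Schwartz eigenfunctions [22]. It anticommutes with the parity operator $\Pi v(y)=v(-y)$. With $\phi(x)=(1+x^2)^{-n-1}$ we therefore have, for all $t>0$,
$$\operatorname{Tr}\big(\Pi\,\phi(t\widehat D)\big)=\operatorname{Tr}\big(\Pi|_{\ker\widehat D}\big).$$

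A dilation commuting with $\Pi$ turns $t\widehat D$ into the $\hbar$-Weyl quantisation of $A$, with $\hbar=t^2$. By the resolvent calculus [10, Chapter 8], $\phi(t\widehat D)$ then has Weyl symbol $\phi(A(\zeta))+O(\hbar)$, in the symbol class of order $-2n-2$.

For such a symbol $b$, integrating the kernel over the antidiagonal gives
$$\operatorname{Tr}\big(\Pi\operatorname{Op}^w_\hbar(b)\big)=2^{-n}\operatorname{tr}b(0),$$
as in [12]. Letting $t\to0$ yields $\operatorname{Tr}(\Pi|_{\ker\widehat D})=2^{-n}N\neq0$. ∎

**Theorem 5.2.** *Let $M$ be a closed Carnot manifold with $\mathcal H\neq TM$.*

*(a) Let $D$ be a symmetric first-order differential operator on a nonzero Hermitian bundle of finite rank, with $d_D\ge c\,d$ for some $c>0$. Then $\mathcal N(D,R)\ge c'R^{Q+1}$ for large $R$, the value $+\infty$ being allowed.*

*(b) Let $D$ be self-adjoint on $L^2(M,\mathcal K)$ and equal to $\sum_jA_j(x)X_j+\Phi(x)$ on $C^\infty(M)\otimes\mathcal K_0$, where $\mathcal K_0\subset\mathcal K$ is infinite-dimensional. Assume that the $A_j(x)$ are uniformly bounded and that $\Phi(x)v$ is bounded in $x$ for each $v\in\mathcal K_0$. Then $\mathcal N(D,R)/R^Q\to\infty$.*

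*Proof.* (a) First, $D$ differentiates only horizontally. For a local unit section $v$, the formula $Yf=(v,i[D,f]v)$ defines a real vector field with $d_D(x,e^{tY}x)\le|t|$. If $Y(x)\notin\mathcal H_x$, then $d(x,e^{tY}x)\ge c''|t|^{1/2}$ by (A4), contrary to the hypothesis. Polarisation gives the assertion.

We now prove a local claim.

*For each $x_0$ there is $K$ with the following property. For all $R\ge K$ there is a space of dimension at least $R/K$, consisting of smooth sections supported in the ball of radius $K/R$ about $x_0$, on which $\|Du\|\le KR\|u\|$.*

Take privileged coordinates at $x_0$. Let $y^j$ be those of weight one, and let $z$ be one of weight two. By (A4) a suitable horizontal frame satisfies
$$Y_jy^l=\delta_j^l+O(\|x\|),\qquad Y_jz=\sum_lb_{jl}y^l+O(\|x\|^2).$$
The antisymmetric part of $b$ is nonzero, because it is given by $dz([Y_l,Y_j])(x_0)$.

Make a linear change of $y$ and of the frame, and subtract a quadratic form in $y$ from $z$. We may then assume, for some $n\ge1$, that the linear part of $Y_{n+j}z$ is $y^j$ for $j\le n$, and that all other linear parts vanish. In a unitary trivialisation,
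$$D=-i\sum_jA_j(x)Y_j+\Phi(x)$$
with Hermitian $A_j(x)$. Let $l$ range over the integers in $[R/2,R]$. There are two cases.

- If $\sum_{j\le2n}\zeta_jA_j(0)v=0$ for some $v\ne0$ and some real $\zeta\neq0$, normalise one $\zeta_j$ to be $1$ and put $\psi_l=e^{ilR\,\zeta\cdot y}v$.
- Otherwise take $v$ from Lemma 5.1 and put $\psi_l=e^{ilR^2z}\,v(R\sqrt l\,y')$, where $y'=(y^1,\dots,y^n)$.

Consider the boxes $|x^a|\le\pi R^{-w_a}$ and $|x^a|\le3\pi R^{-w_a}$, with Lebesgue measure, which is comparable to the given density. On each box the $\psi_l$ are orthogonal, by Fourier orthogonality in a single coordinate. The same is true of their derivatives used below.

Their norms on the two boxes are uniformly comparable. In the second case this holds because the smaller box captures at least half of $\|v\|^2$ once $R$ is large. So any linear combination $\psi$ of the $\psi_l$ has comparable norms on the two boxes.

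The leading part of $D$, with the $A_j$ frozen at $x_0$, annihilates $\psi$. We estimate the remainder on the larger box. In the first case,
$$\|D\psi\|\le C\big(R^{-1}\|\partial_y\psi\|+\|\psi\|\big),\qquad\|\partial_y\psi\|\le CR^2\|\psi\|.$$
In the second case,
$$\|D\psi\|\le C\big(R^{-1}\|\partial_{y'}\psi\|+R^{-2}\|\partial_z\psi\|+\|\psi\|\big),$$
with $\|\partial_{y'}\psi\|\le CR^{3/2}\|\psi\|$ and $\|\partial_z\psi\|\le R^3\|\psi\|$. In both cases $\|D\psi\|\le CR\|\psi\|$.

Now multiply by $\chi_R=\prod_a\chi(R^{w_a}x^a)$, where $\chi=1$ on $[-\pi,\pi]$ and $\chi$ is supported in $(-3\pi,3\pi)$. By (A4), $|Y_j\chi_R|\le CR$ and the support lies in a ball of radius $C/R$. This proves the claim.

For some integer $K$, the set of points at which the claim holds with this $K$ has positive outer measure. By (A3), a maximal $3K/R$-separated subset of it has at least $cR^Q$ points. The corresponding spaces of sections have disjoint supports, and $D$ is local. Hence $\mathcal N(D,KR)\ge cR^{Q+1}/K$.

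(b) Let $\mathcal K'\subset\mathcal K_0$ have dimension $N$. On $C^\infty(M)\otimes\mathcal K'$ we have
$$\|Du\|\le C\|\Delta^{1/2}u\|+C_N\|u\|,$$
with $C$ independent of $N$. By (A3), $\liminf\mathcal N(D,R)/R^Q\ge cN$, and $N$ is arbitrary. ∎

## 6 Final comments

We have shown that a single first-order differential operator can carry the distance, the dimension and the fundamental class of a Carnot manifold. Its principal symbol is, up to multiplicity, independent of the class, and all the topology is contained in the potential. What must be given up is finite rank, and with it the finiteness condition of [6].

Equiregularity enters Theorem 3.3 only through (A3). For arbitrary bracket-generating fields the same proof gives a triple with $d_D=d$ and with the spectral dimension of $\Delta^{1/2}$. Theorem 4.5 does use equiregularity, in Lemma 4.1.

Some questions remain open. Theorem 5.2 shows that the factor $e^{C\sqrt{\log R}}$ cannot be replaced by a constant, but we do not know its optimal size. We have not decided whether a horizontal operator of finite rank can have compact resolvent at all. Nor have we treated K-homology classes that do not come from Dirac-type operators.

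## A Appendix

We use the following standard facts about a closed Carnot manifold.

**(A1)** We have
$$d(x,y)=\sup\{|f(x)-f(y)|:f\in C^\infty(M,\mathbb R),\ |\nabla_{\mathcal H}f|\le1\}.$$
This follows from the Riemannian case, since the distances of the Riemannian approximations increase to $d$. See also [14].

**(A2)** The Rothschild–Stein estimates [21] give
$$\|X_{j_1}\cdots X_{j_l}u\|\le C_l\|(1+\Delta)^{l/2}u\|.$$
Consequently $\varepsilon^l\|X_{j_1}\cdots X_{j_l}u\|\le C_l\|L^{l/2}u\|$ for $0<\varepsilon\le1$.

**(A3)** The Hausdorff dimension of $(M,d)$ is $Q$ [18]. Small balls of radius $\rho$ have volume comparable to $\rho^Q$ [19]. For $R\ge1$, $\mathcal N(\Delta^{1/2},R)$ is comparable to $R^Q$ [17].

**(A4)** At each point $x_0$ there are privileged coordinates $x^a$, with weights $w_a$, linearly adapted to the filtration [2]. The quantity $\|x\|=\max_a|x^a|^{1/w_a}$ is comparable to $d(x_0,x)$. For a horizontal field $Y$, the function $Yx^a$ is a weighted homogeneous polynomial of degree $w_a-1$ up to an error $O(\|x\|^{w_a})$.

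For K-homology we refer to [15]. For a self-adjoint operator $B$ put $\langle B\rangle=(1+B^2)^{1/2}$. In the strong topology,
$$F_B:=B\langle B\rangle^{-1}=\frac1\pi\int_0^\infty\sum_\pm\big(B\pm i\sqrt{1+\mu^2}\big)^{-1}d\mu .$$
Hence $\|[F_B,f]\|\le\|[B,f]\|$, and $[F_B,f]$ is compact whenever $[B,f](B+i)^{-1}$ is.

**(A5)** Suppose that $B$ and $B'$ have the same domain, and that $(B-B')\langle B\rangle^{-1}$ and $(B-B')\langle B'\rangle^{-1}$ have norm at most $\eta$. Then $\|F_B-F_{B'}\|\le\eta$.

Indeed, interpolation gives $\|\langle B'\rangle^{-1/2}(B-B')\langle B\rangle^{-1/2}\|\le\eta$. The assertion then follows from the resolvent identity, the Cauchy–Schwarz inequality, and
$$\int_0^\infty\big\|\langle B\rangle^{1/2}\big(B\pm i\sqrt{1+\mu^2}\big)^{-1}u\big\|^2d\mu=\frac\pi2\|u\|^2 .$$

A *cycle* is a self-adjoint Fredholm operator $B$, odd in the graded case, on a Hilbert space carrying a representation of $C(M)$. We require that smooth functions preserve its domain, that $[B,f]$ is bounded, and that $[B,f](B+i)^{-1}$ is compact. The sign of $F_B$ then defines a class $[B]\in K_*(M)$. By (A5), this class is constant along any path of cycles given by norm-continuous bounded perturbations. A symmetry commuting with $C(M)$ has class zero.
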